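\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I_S}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{lemma}{LEMMA}

\begin{document}

\begin{center}
{\Large\bf BASIC COHOMOLOGY OF UNITAL ALGEBRAS\\[2mm] BY ABELIANIZATION}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dubois-Violette and Masson that the basic cohomology of a unital associative algebra is the algebra of invariant polynomials on its Lie algebra. The proof rests on one homotopy acting on the cochains themselves, and it shows that the isomorphism is evaluation at $(\one,A,\dots,\one,A)$.
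\end{abstract}

\section{Introduction: Basic cohomology and invariant polynomials}

Throughout, $\cA$ is an associative algebra of any dimension over $\K=\mathbb R$ or $\mathbb C$, and $\cA_{Lie}$ is $\cA$ with the bracket $[A,B]=AB-BA$. Under the tensor product, the multilinear forms on $\cA$ make up a graded algebra $C=\bigoplus_n C^n$, where $C^n=(\cA^{\otimes n})^*$. For $\omega\in C^n$ and $A\in\cA$ put
\begin{align*}
d\omega(A_1,\dots,A_{n+1})&=\sum_{p=1}^{n}(-1)^p\,\omega(A_1,\dots,A_pA_{p+1},\dots,A_{n+1}),\\
i_A\omega(A_1,\dots,A_{n-1})&=\sum_{p=0}^{n-1}(-1)^p\,\omega(A_1,\dots,A_p,A,A_{p+1},\dots,A_{n-1}),\\
L_A\omega(A_1,\dots,A_n)&=\sum_{p=1}^{n}\omega(A_1,\dots,[A_p,A],\dots,A_n).
\end{align*}
These three operators vanish on $C^0=\K$. The first two are antiderivations, $d^2=0$, and $L_A=di_A+i_Ad$. They form an operation of $\cA_{Lie}$ in the sense of Cartan \cite{Ca}. An element killed by all the $i_A$ is {\it horizontal}, one killed by all the $L_A$ is {\it invariant}, and one with both properties is {\it basic}. The basic forms are a differential subalgebra $C_B$, whose cohomology is the {\it basic cohomology} $H_B(\cA)$ introduced in \cite{DM}.

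A homogeneous polynomial of degree $n$ on $\cA$ is a function $A\mapsto\xi(A,\dots,A)$ with $\xi\in C^n$. The form $\xi$ is unique if taken symmetric, and the $L_B$ act on the polynomial through $\xi$. We write $\cI(\cA_{Lie})=\bigoplus_n\cI^n(\cA_{Lie})$ for the algebra of invariant polynomials.

Dubois-Violette and Masson proved in \cite{DM} that $H_B(\cA)\simeq\cI(\cA_{Lie})$ when $\cA$ has a unit (see also \cite[Theorem 3]{DV}). They embed $C_B$ in a bicomplex of equivariant polynomial maps from $\cA$ to $C$. They prove that its second differential is exact by means of a polynomial identity for a shuffling operator, and they conclude by a descent through the cohomology of one differential modulo the other.

The proof in the next section needs no bicomplex, no descent and no such identity. We observe that the forms killed by contraction with the unit are a {\it free} algebra. An explicit homotopy shows that its commutator ideal contributes nothing to the basic cohomology. In the graded commutative quotient, the basic elements are just the invariant polynomials. The sources of the ideas used are given in \S3.

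\section{Computation of the basic cohomology by abelianization}

From now on $\cA$ has a unit $\one\neq0$. To a form $\omega\in C^{2n}$ we associate the polynomial
$$(\rho\omega)(A)=\omega(\one,A,\one,A,\dots,\one,A)$$
of degree $n$, and we set $\rho=0$ in odd degrees.

\begin{theorem}
The map $\rho$ induces an isomorphism of algebras $H_B(\cA)\simeq\cI(\cA_{Lie})$. Thus $H_B^{2n}(\cA)\simeq\cI^n(\cA_{Lie})$ and $H_B^{2n+1}(\cA)=0$ for all $n$, and $H_B(\cA)$ is commutative and graded commutative.
\end{theorem}

Choose a basis $(e_b)$ of $\cA$ with $e_0=\one$, and let $\theta^b\in C^1$ be the coordinates. The index $b$ takes all values and the index $j$ all values other than $0$. Every element of $C^n$ is a unique linear combination of the {\it words} $\theta^{b_1}\cdots\theta^{b_n}$.

When $\dim\cA=\infty$, linear combinations in a fixed degree are allowed to be infinite. They converge for the topology of pointwise convergence, with $\K$ discrete, because only finitely many terms are nonzero on given arguments. The product and the operators $d$, $i_A$, $L_A$, $\rho$ are continuous for this topology. Maps defined on words or monomials are extended by continuity, and identities between continuous maps need only be checked there.

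Let $\cW$ be the kernel of $i_\one$. It is a graded subalgebra of $C$ containing $C_B$.

\begin{proposition}
Let $*$ be any bilinear product on $\cA$ with unit $\one$, and define $y^b\in C^2$ by $y^b(A,B)=\theta^b(A*B)$. Then $\cW$ is free on the letters $\theta^j$ and $y^b$: its elements are the linear combinations of monomials in these letters, and the coefficients are unique and depend continuously on the element.
\end{proposition}

\noindent{\bf Proof.} Since $y^b(\one,B)=\theta^b(B)$, we have
$$y^b=\theta^0\theta^b+(\text{words not beginning with }\theta^0).$$
Read from the left, a word splits in exactly one way into blocks $\theta^j$ and $\theta^0\theta^b$, possibly followed by a single $\theta^0$. Let $T:C^n\to C^n$ replace each block $\theta^0\theta^b$ by $y^b$. The {\it pattern} of a word is the sequence with $1$ at the places of $\theta^0$ and $0$ elsewhere. By the formula above, $Tw-w$ involves only words whose pattern is lexicographically smaller than that of $w$. There are finitely many patterns, so $T-\id$ is nilpotent and $T$ has a continuous inverse.

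Hence every $\omega\in C^n$ can be written as $\alpha+\beta\theta^0$, where $\alpha$ and $\beta$ are combinations of monomials with unique coefficients. Now $i_\one$ kills every letter and $i_\one\theta^0=1$. Therefore $i_\one\omega=\pm\beta$, and $\omega\in\cW$ if and only if $\beta=0$. $\square$

\medskip
We first take for $*$ the product of $\cA$, so that $\cW$ is free on the letters $\theta^j$ and $d\theta^b$. The combinations of these letters and of the scalar $1$ form the space
$$E=\K\ \oplus\ \{\xi\in C^1:\xi(\one)=0\}\ \oplus\ dC^1 .$$
We have $i_Ad\xi=L_A\xi$ and $L_A\xi(\one)=0$ for all $\xi\in C^1$. So $E$, and with it $\cW$, is stable under $d$, $i_A$ and $L_A$.

Let $h$ be the usual contraction of $C$, given by $h\omega=-\omega(\one,\cdot,\dots,\cdot)$ and $hC^0=0$. It commutes with the $L_A$, and $hd\xi=\xi$ for $\xi\in C^1$. With brackets denoting graded commutators, every letter $z$ therefore satisfies
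\begin{equation}\label{h}
[d,h]z=z,\qquad [L_A,h]z=0,\qquad [i_A,h]z\in\K .
\end{equation}
The last relation holds because $[i_A,h]$ has degree $-2$ and $z$ has degree at most $2$.

This scalar is all that prevents $h$ from respecting the operation on letters, and a commutator will remove it. For a monomial $w=z_1\cdots z_r$ write $u_p=z_1\cdots z_{p-1}$ and $v_p=z_{p+1}\cdots z_r$. Define $k:\cW\to C$ by
\begin{equation}\label{k}
kw=\sum_{p=1}^r(-1)^{|u_p|}\,[u_p,hz_p]\,v_p ,
\end{equation}
where $|\cdot|$ is the degree. The symmetric group $\mathfrak S_r$ acts on the span of the monomials with $r$ letters by permuting the letters, with a minus sign whenever two odd letters cross. Let $\gamma_p\in\mathfrak S_r$ move the $p$-th letter to the front, so that $\gamma_pw=(-1)^{|u_p||z_p|}z_pu_pv_p$.

\begin{proposition}
On $\cW$ one has $[i_A,k]=0$ and $[L_A,k]=0$, and the operator $\Delta=dk+kd$ is given by
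$$\Delta w=\sum_{p=1}^r(w-\gamma_pw).$$
\end{proposition}

\noindent{\bf Proof.} By multilinearity, and since $h$ kills scalars, (\ref{k}) remains true for arbitrary homogeneous $z_1,\dots,z_r\in E$. Let $D$ be $d$, $i_A$ or $L_A$, and put $\varepsilon=(-1)^{|D|}$. As $DE\subset E$, the Leibniz rule gives, with the index $p$ omitted from $u,z,v$,
\begin{align*}
Dkw&=\sum_p(-1)^{|u|}\Big([Du,hz]v+\varepsilon^{|u|}[u,Dhz]v+\varepsilon^{|u|+|z|+1}[u,hz]Dv\Big),\\
kDw&=\sum_p(-1)^{|u|}\Big(\varepsilon[Du,hz]v+\varepsilon^{|u|}[u,hDz]v+\varepsilon^{|u|+|z|}[u,hz]Dv\Big).
\end{align*}
The outer terms cancel in $[D,k]=Dk-\varepsilon kD$, which leaves
$$[D,k]w=\sum_p(-\varepsilon)^{|u_p|}\,\big[u_p,[D,h]z_p\big]\,v_p .$$
By (\ref{h}) this is zero for $D=L_A$, and also for $D=i_A$, since scalars are central. For $D=d$ it is $\sum_p[u_p,z_p]v_p=\sum_p(w-\gamma_pw)$. $\square$

\medskip
In particular $k$ preserves $\cW$ and $C_B$. Also $\Delta=[d,k]$ commutes with $d$, $L_A$ and $i_A$, the last because $[i_A,\Delta]=[L_A,k]-[d,[i_A,k]]=0$. The only other fact needed about $\Delta$ is the following one, whose short proof is in the appendix.

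\begin{lemma}
Let $V$ be a finite-dimensional representation of $\mathfrak S_r$. Let $V_0$ be the subspace of fixed vectors and $V_1$ the span of the $v-\gamma v$, for $v\in V$ and $\gamma\in\mathfrak S_r$. Then $V=V_0\oplus V_1$, and $\sum_p(\id-\gamma_p)$ is zero on $V_0$ and bijective on $V_1$.
\end{lemma}

The rearrangements of a monomial span a finite-dimensional representation $V$, and in each degree $\cW$ is the direct product of these spaces. The lemma thus gives
$$\cW=\cS\oplus\cJ,\qquad \cS=\ker\Delta,\qquad \cJ={\rm im}\,\Delta,$$
with $\Delta$ bijective on $\cJ$. Both summands are stable under $d$, $i_A$ and $L_A$, since these commute with $\Delta$. The space $\cJ$ is the closed span of the differences $w-\gamma w$. In other words, it is {\it the closed ideal of $\cW$ generated by the graded commutators}, a description which does not depend on the choice of letters. Put $\cS_B=\cS\cap C_B$ and $\cJ_B=\cJ\cap C_B$.

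\begin{proposition}
The restriction of $\rho$ to $\cW$ is an algebra homomorphism. It vanishes on $\cJ$ and maps $\cS_B$ bijectively onto $\cI(\cA_{Lie})$.
\end{proposition}

\noindent{\bf Proof.} Apply Proposition 1 again, now to the product $\frac12(AB+BA)$. It shows that $\cW$ is free on the $\theta^j$ and the forms
$$F^b(A,B)=\tfrac12\,\theta^b(AB+BA),$$
which are symmetric and hence horizontal. So $\cW/\cJ$ is the free graded commutative algebra on the $\theta^j$ and the $F^b$ (with infinite combinations allowed, as before), and $i_{e_j}$ acts on it as $\partial/\partial\theta^j$. Its horizontal elements are therefore exactly the polynomials in the $F^b$.

Next, $\rho(F^{b_1}\cdots F^{b_n})$ is the polynomial $\theta^{b_1}(A)\cdots\theta^{b_n}(A)$. On the other hand $\rho$ kills every monomial containing a letter $\theta^j$, because the first such letter is evaluated at $\one$. Hence $\rho$ is a homomorphism on $\cW$, it vanishes on $\cJ$, and it maps the horizontal elements of $\cW/\cJ$ bijectively onto the polynomials on $\cA$. It commutes with the $L_B$ since $[\one,B]=0$. So it maps the basic elements of $\cW/\cJ$ bijectively onto $\cI(\cA_{Lie})$. Finally, the projection $\cS\to\cW/\cJ$ is a bijection commuting with the $i_A$ and the $L_A$. $\square$

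\medskip
\noindent{\bf Proof of Theorem 1.} The complex $C_B$ is the direct sum of the subcomplexes $\cS_B$ and $\cJ_B$. By Proposition 3, $\cS_B$ has no nonzero element of odd degree, so $d$ vanishes on it. If $\omega\in\cJ_B$ is closed, then $\eta=(\Delta|_\cJ)^{-1}\omega$ is basic and closed, and
$$\omega=\Delta\eta=d(k\eta),\qquad k\eta\in C_B .$$
Thus every class in $H_B(\cA)$ has a unique representative in $\cS_B$. Since $dC_B\subset\cJ$, Proposition 3 shows that $\rho$ induces a bijective algebra homomorphism $H_B(\cA)\to\cI(\cA_{Lie})$. $\square$

\section{Other approaches: Connection with the Weil algebra}

When $\cA$ is finite-dimensional, the objects above have familiar counterparts. The quotient $\cW/\cJ$ is the kernel of $i_\one$ in the Weil algebra of $\cA_{Lie}$, the $-F^b$ are the components of the curvature, and Proposition 3 is in substance Cartan's determination of the basic elements of that algebra \cite{Ca}. Likewise $\cW$ is a subalgebra of the noncommutative Weil algebra of Alekseev and Meinrenken \cite{AM}, which is the free algebra on all the $\theta^b$ and $d\theta^b$. The element of $\cS_B$ corresponding to an invariant polynomial $P$ is obtained by writing $P(F)$ in the letters $\theta^j,d\theta^b$ and symmetrizing. Up to sign this is their Chern--Weil form.

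The comparison of commutative and noncommutative Weil algebras by symmetrization is due to these authors (see also \cite[Chapter 6]{Me}), who construct homotopies by inverting elements of a convolution algebra. For finite-dimensional $\cA$, their Chern--Weil map and the comparison of basic with equivariant cohomology \cite{GS} offer another route to Theorem 1, which again passes through an equivariant complex. None of these results is used in \S2.

The contraction $h$ is classical and is also used in \cite{DM}. Proposition 1 is an analogue, for one odd variable, of Lazard elimination and of Falk's description of the constants of formal derivatives in a free algebra (see \cite{DH}). The operator $\sum_p\gamma_p$ is, up to signs and normalization, the random-to-top shuffle. Operators of this kind are analysed in \cite{DFP} and in the appendix of \cite{DM}, where the whole spectrum comes into play. Here only the kernel of $\Delta$ matters, and Lemma 1 is the standard Dirichlet form argument for it. The steps for which we know no earlier source are the identification of $\ker i_\one$ with a free differential algebra, the homotopy (\ref{k}), and the formula $\rho$ for the isomorphism.

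\section*{Appendix: Proof of Lemma 1}

Give $V$ an invariant inner product. Then $V_1$ is the orthogonal complement of $V_0$. The operator $\Delta=\sum_p(\id-\gamma_p)$ vanishes on $V_0$, takes its values in $V_1$, and satisfies
$$2\,{\rm Re}\,\langle\Delta v,v\rangle=\sum_{p=1}^r\|v-\gamma_pv\|^2 .$$
So if $\Delta v=0$, then $v$ is fixed by every $\gamma_p$. These generate $\mathfrak S_r$, since $\gamma_{p-1}^{-1}\gamma_p$ exchanges the places $p-1$ and $p$, and therefore $v\in V_0$. Hence $\Delta$ is injective on the finite-dimensional space $V_1$, and so bijective on it. $\square$

\end{document}
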